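\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\famS}{\mathcal{S}}
\newcommand{\bdy}{\partial}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Classification of profinite PD$^2$ pairs\\ and exotic surface words}
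\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Poincar\'e duality pairs of dimension two which lie, with pro-$p$ kernel, over an arbitrary profinite group. We use this to classify PD$^2$ pairs with procyclic peripheral subgroups on free pro-$\pi$ groups, for any set $\pi$ of odd primes. Finally we show that all orientable PD$^2$ pairs on free pro-$\C$ groups come from surfaces if and only if $\C$ consists of $2$-groups or of groups of odd order.
\end{abstract}

\section*{Introduction}
A discrete Poincar\'e duality pair of dimension two comes from a compact surface. Wilkes \cite[Theorem 3.3]{Wil20} found the pro-$p$ counterpart of this fact. A pro-$p$ PD$^2$ pair consists of a free pro-$p$ group of some rank $n+b$ and procyclic subgroups $S_0,\ldots,S_b$, and it is determined by $n$, $b$ and the image of its orientation character. In the orientable case one can arrange that $S_i$ is conjugate to $\overline{\pr{s_i}}$, where $x_1,\ldots,x_n,s_1,\ldots,s_b$ is a basis and
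\begin{equation}\label{word}
s_0=[x_1,x_2]\cdots[x_{n-1},x_n]s_1\cdots s_b.
\end{equation}
His proof rests on the classification of Demushkin groups \cite{Lab67}. The theorem has since been applied in \cite{BG25,SZ26}, still within the category of pro-$p$ groups. Our aim is to leave that category.

The main result (Theorem \ref{MainThm}) replaces the image of the orientation character by an arbitrary profinite group $X$, equipped with boundary data and a fundamental class. The PD$^2$ pairs lying over $X$ with pro-$p$ kernel are classified by one integer for each simple $\F_p[X]$-module and one sign for each symplectic simple module, and we determine exactly which integers and signs occur. There is no restriction on $p$ or on the orientation character. The group $X$ need not be prosoluble or finitely generated, and the peripheral subgroups need not be procyclic. The proof does not use the classifications of Wilkes and of Demushkin, Serre and Labute, whose invariants it recovers. Applied layer by layer, it describes all profinite PD$^2$ pairs (Theorem \ref{Tower}).

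We then ask for which classes $\C$ of finite groups, closed under subgroups, quotients and extensions, the normal form \eqref{word} remains valid in free pro-$\C$ groups. If $\C$ consists of groups of odd order then it does. In fact Theorem \ref{OddThm} classifies the pairs with any orientation character, and a new invariant appears once several primes are present. If $\C$ involves both $2$ and an odd prime then the normal form fails: in each genus at least two there are $2^{\aleph_0}$ orientable pairs on the same free group (Theorem \ref{Exotic}). This includes free profinite groups, and may be contrasted with Wilton's results \cite{Wilton} on surface words in discrete free groups.

The closest precursors of Theorem \ref{MainThm} concern groups without boundary over particular bases. These are the uniqueness theorem of Koch and Wingberg for Demushkin formations \cite{Koch,Win82}, B\"ockle's work on Demushkin groups with operators \cite{Boe00}, and a recent classification of epimorphisms from a pro-$p$ surface group onto a product of two free groups \cite[Section 8]{Split}. Several ideas are borrowed. Counting lifts goes back to Gasch\"utz \cite{Gas55}, and we understand that Roe and Turturean have combined it with Gauss sums in work on the absolute Galois group of $\Q_2$. Recording a fundamental class in each quotient and sorting simple modules by type follows Dunfield--Thurston \cite{DT06} and Sawin--Wood \cite{SW24}. Proposition \ref{Saturate} is related to Weigel's study of Frattini extensions \cite{Wei05}.

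Two limitations should be mentioned. The description in Theorem \ref{Tower} is recursive, and we do not decide whether exotic pairs exist in genus zero or one. Sections \ref{secFree} and \ref{secExotic} use the odd order theorem and a bound from \cite{AG84} which depends on the classification of finite simple groups. The earlier sections use neither.

\begin{cnv} The following are in force throughout.
\begin{itemize}
\item Groups are profinite, subgroups closed and maps continuous, unless the context dictates otherwise. See \cite{RZ} for background.
\item The letter $p$ denotes a prime. Modules called $M$ are finite and $p$-primary.
\item If $M$ is simple then $E$ denotes its field of endomorphisms. Dimensions and ranks of spaces attached to $M$ are taken over $E$.
\item We write $W^\ast$ for the Pontrjagin dual of $W$, and $\e(x)=\exp(2\pi ix)$.
\end{itemize}
\end{cnv}

\section{Preliminaries}
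\subsection{Marked groups}
Given a group with a character $\chi$ to $\Z_p^\times$, let $I$ be $\Q_p/\Z_p$ with action through $\chi^{-1}$, and put $M^\vee=\Hom(M,I)$.

Fix $r\geq0$ groups $S_1,\ldots,S_r$ which are PD$^1$ at $p$. Thus $\cd_pS_i=1$, and $S_i$ comes with a character and an isomorphism $\tr_i\colon H^1(S_i;I)\to\Q_p/\Z_p$ for which the cup product pairs $H^1(S_i;M^\vee)$ perfectly with $H^0(S_i;M)$. The basic example is a procyclic group of order divisible by $p^\infty$, with trivial character and with $\tr_i$ given by evaluation at a generator. In general every open subgroup $U$ of $S_i$ has $|H^1(U;\F_p)|\leq p$, so the Sylow $p$-subgroups of $S_i$ are copies of $\Z_p$.

\begin{defn}
A {\em marked group} is a group $X$ with a character $\chi$ and homomorphisms $j_i\colon S_i\to X$ respecting the characters. A {\em map} $Y\to X$ of marked groups is a homomorphism $f$ respecting the characters, together with elements $g_i\in\ker\chi\leq X$ such that $fj_i=g_i^{-1}j_ig_i$. It is a {\em cover} if $f$ is surjective and every $g_i$ is $1$.
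\end{defn}
The composite $(f',g_i')\circ(f,g_i)$ is $(f'f,\,g_i'f'(g_i))$. An isomorphism of covers of $X$ is an invertible map over $X$. In particular, conjugating the markings of a cover by elements of its kernel gives an isomorphic cover.

The relative cohomology $H^k(X,\bdy;M)$ is that of the complex
\[C^k(X;M)\oplus\bigoplus_iC^{k-1}(S_i;M),\qquad d(u,v_i)=(du,\;j_i^\ast u-dv_i).\]
For injective $j_i$ this is the theory of \cite{Wil19}. There is the usual long exact sequence, with connecting maps $\delta_i\colon H^k(S_i;M)\to H^{k+1}(X,\bdy;M)$, and a cup product
\[\eta\cup(u,v_i)=(\eta\cup u,\;(-1)^{\deg\eta}j_i^\ast\eta\cup v_i).\]
These are natural for maps of marked groups. (Replace $X$ by an equivalent groupoid with an extra object for each $S_i$. A map then becomes a functor commuting strictly with the $j_i$.)

The group $H^2(X,\bdy;M)$ classifies covers $Y\to X$ with kernel $M$. If $\sigma$ is a set-theoretic section, the class $e_Y$ is represented by
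\[\big(\sigma(x)\sigma(y)\sigma(xy)^{-1},\ \sigma(j_i^Xs)\,j_i^Y(s)^{-1}\big).\]
The same description applies with the discrete module $I$ in place of $M$. For another cover $Z\to X$, let $L(Z,Y)$ be the set of {\em lifts}, that is, maps $Z\to Y$ over $X$. It is non-empty exactly when $e_Y$ inflates to zero on $Z$. It is then a torsor under the relative cocycles $Z^1(Z,\bdy;M)$: the cocycle $\zeta=(z,m_i)$ sends $(f,g_i)$ to
\[\zeta f=(x\mapsto z(x)f(x),\ m_i+g_i).\]

For any cover $Y\to X$ with kernel $K$, and any discrete $X$-module $W$, there is an exact sequence
\begin{multline}\label{five}
0\to H^1(X,\bdy;W)\to H^1(Y,\bdy;W)\to\Hom_Y(K,W)\\ \to H^2(X,\bdy;W)\to H^2(Y,\bdy;W),
\end{multline}
because inflation has the same cokernel on relative cochains as on absolute ones. For abelian $K$ the transgression is $\phi\mapsto\pm\phi_\ast e_Y$.

The {\em parabolic cohomology} $P(X;M)$ is the image of $H^1(X,\bdy;M)$ in $H^1(X;M)$. It consists of the classes which vanish on every $S_i$.

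\subsection{Orientations and PD$^2$ pairs}
\begin{defn}
An {\em orientation} of a marked group $X$ is a homomorphism $\tau\colon H^2(X,\bdy;I)\to\Q_p/\Z_p$ with $\tau\delta_i=\tr_i$ for all $i$. A map $f\colon Y\to X$ of oriented groups is {\em oriented} if $\tau_Yf^\ast=\tau_X$. A {\em $p$-cover} is an oriented cover with pro-$p$ kernel.
\end{defn}
Any quotient of an oriented group by a normal subgroup contained in $\ker\chi$ is again oriented. A $p$-cover of $X$ has the same simple modules as $X$. An orientation gives pairings $\pr{\eta,\zeta}=\tau(\eta\cup\zeta)$, and hence maps
\[D^k\colon H^k(X,\bdy;M)\to H^{2-k}(X;M^\vee)^\ast\]
which commute up to sign with connecting homomorphisms. We have
\begin{equation}\label{bdypair}
\pr{\eta,\delta_iv}=\pm\tr_i(j_i^\ast\eta\cup v).
\end{equation}
So there is an induced pairing of $P(X;M^\vee)$ with $P(X;M)$. By graded commutativity it changes sign when $M$ and $M^\vee$ are exchanged.

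By a {\em PD$^2$ pair at $p$} we mean a group $G$ with subgroups $S_i$ as above, admitting $\chi$ and $\tau$ for which every $D^k$ is an isomorphism of finite groups, for every $M$. Then $I$ represents the functor $H^2(G,\bdy;-)^\ast$, so $\chi$ is unique and $\tau$ is unique up to a unit. The pair is {\em orientable} if $\chi$ is trivial. The PD$^2$ pairs of \cite[Section 5]{Wil19} are those pairs in our sense which are also of type $p$-FP$_\infty$. That condition holds automatically for the pairs in Sections \ref{secFree} and \ref{secExotic}.

\begin{defn}
An oriented group $G$ is {\em non-singular} if for every simple $M$
\begin{enumerate}[(P1)]
\item the map $D^2\colon H^2(G,\bdy;M)\to H^0(G;M^\vee)^\ast$ is injective, and
\item the groups $P(G;M^\vee)$ and $P(G;M)$ are finite and are perfectly paired.
\end{enumerate}
\end{defn}
Apart from analogues of the disc, sphere and projective plane, this is the same as being a PD$^2$ pair.

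\begin{prop}\label{NonSing}
Every PD$^2$ pair at $p$ is non-singular. Conversely, let $G$ be non-singular.
\begin{enumerate}[(1)]
\item For simple $M$ the map $D^1$ is bijective.
\item If $r\geq1$ then $\cd_pG\leq1$.
\item If $p^\infty$ divides $|G|$, or $p$ divides $|\ker\chi|$, then each $\ker j_i$ has order prime to $p$ and $(G,\{j_iS_i\})$ is a PD$^2$ pair at $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (P1) and let $M$ be simple. Put $W=\bigoplus M^{S_i}$, so that $W^\ast=\bigoplus H^1(S_i;M^\vee)$, and let $\Delta\colon M^G\to W$ be the diagonal map. By \eqref{bdypair} the composite
\[W^\ast\xrightarrow{\ \delta\ }H^2(G,\bdy;M^\vee)\xrightarrow{D^2}(M^G)^\ast\]
is dual to $\Delta$. By (P1) the image of $H^1(G;M^\vee)$ in $W^\ast$ is therefore the annihilator of $\im\Delta$. So $H^1(G;M^\vee)/P(G;M^\vee)$ is perfectly paired with $W/\im\Delta$, which is the kernel of $H^1(G,\bdy;M)\to P(G;M)$. Hence (P2) holds if and only if $D^1$ is an isomorphism of finite groups. This proves the first assertion and (1).

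Suppose $r\geq1$. Then $\Delta$ is injective, so $D^2$ is bijective and $\delta$ is onto. Thus $H^2(G;M^\vee)=0$ for all simple $M$, giving (2). All the $D^k$ are now bijective for simple modules, and so for all modules by the five lemma. The Sylow $p$-subgroups of $G$ are torsion-free. So if $p$ divides $|\ker j_i|$ then $j_iS_i$ has order prime to $p$, and $j_i^\ast$ vanishes on $H^1(G;M^\vee)$ for every $M$. By duality $\delta_i$ vanishes on $M^{S_i}$, whence $M^{S_i}=M^G$. Taking permutation modules shows that $j_i$ is onto, so $G$ has order prime to $p$. This proves (3) for $r\geq 1$.

Suppose $r=0$. Then $D^0$ for $M$ is dual to $D^2$ for $M^\vee$. Induction on length shows that, for every $M$, the map $D^0$ is onto, $D^1$ is bijective and $D^2$ is injective.

Assume that $p^\infty$ divides $|G|$. For small open $U$ the surjection $\Ind_U^GM\to M$ is zero on invariants. If $M'$ is its kernel then $H^0(G;M)$ embeds in $H^1(G;M')$, and injectivity of $D^1$ gives injectivity of $D^0$. Hence $D^0$ and $D^2$ are bijective. It follows that $H^2(G;-)$ is right exact, so $\cd_pG\leq2$ and $G$ is PD$^2$.

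It remains to exclude the case that $G$ has finite Sylow $p$-subgroups and $\ker\chi$ contains a subgroup $C$ of order $p$. There is then an open normal subgroup $N\leq\ker\chi$ of order prime to $p$. The group $U=NC$ has $H^1(U;\F_p)\neq0$ and $H^2(U;I)=0$. By Shapiro's lemma $D^1$ is not injective for $\Ind_U^G\F_p$, a contradiction.
\end{proof}

\subsection{Forms on simple modules}\label{secForms}
A {\em form} on a simple module $M$ is an equivariant biadditive map $M\times M\to I$, or equivalently a module map $M\to M^\vee$. Suppose that there is a non-zero form $\beta$, so that $M$ is {\em self-dual}. Then $\beta$ is non-degenerate and every form is $\beta(\lambda x,y)$ for some $\lambda\in E$. The rule $\beta(\lambda x,y)=\beta(x,\bar\lambda y)$ defines an involution of $E$ independent of $\beta$. We call a self-dual module
\begin{itemize}
\item {\em unitary} if this involution is non-trivial;
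\item {\em symmetric} if all its forms are symmetric;
\item {\em symplectic} if all its forms are alternating.
\end{itemize}
If the involution is trivial then transposition acts on forms as a scalar $\pm1$. So for odd $p$ exactly one of the three cases holds. For $p=2$ a self-dual module is either unitary or symmetric, and symplectic modules are symmetric.

A module with a non-zero alternating form $\omega$ is unitary or symplectic. If it is unitary, or if $p=2$, then every non-zero alternating form is $\omega(\lambda x,\lambda y)$ for some $\lambda\in E^\times$. This follows from the surjectivity of the norm and of squaring respectively.

\section{Counting lifts}
Let $Y\to X$ be a cover of marked groups whose kernel $A$ is abelian of exponent $p$. A class $c\in H^2(Y,\bdy;I)$ corresponds to a marked extension $\widetilde Y$ of $Y$ by $I$. Let $H$ be the preimage of $A$ in $\widetilde Y$. It is a central extension of $A$ by $I$, on which $Y$ acts by conjugation. Its commutators give an equivariant alternating pairing
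\[\omega_c(x,y)=\tilde x\tilde y\tilde x^{-1}\tilde y^{-1}\qquad(x,y\in A),\]
which factors through a finite quotient of $A$. This is additive in $c$ and vanishes if $c$ is inflated from $X$. If $c=\eta\cup\zeta$, where $\eta$ and $\zeta$ have degree one and restrict to homomorphisms $\alpha\colon A\to M^\vee$ and $\alpha'\colon A\to M$ into $X$-modules, then
\begin{equation}\label{cupform}
\omega_c(x,y)=\alpha(x)\alpha'(y)-\alpha(y)\alpha'(x).
\end{equation}

For the rest of this section $X$ is oriented, $A=M$ is simple, and $Z$ denotes an oriented cover of $X$ with $P(Z;M)$ finite. We study the function
\[q_c\colon L(Z,Y)\to\Q_p/\Z_p,\qquad q_c(f)=\tau_Z(f^\ast c).\]
Letting $S_i$ act on $H$ through the marking of $Y$, define homomorphisms
\[\lambda_i\colon M^{S_i}\to\Q_p/\Z_p,\qquad\lambda_i(m)=\tr_i\big[s\mapsto({}^s\tilde m)^{-1}\tilde m\big].\]
Call $c$ {\em balanced} if they all vanish. Part (1) below is a relative version of a formula of Zarhin \cite{Zar74}.

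\begin{lem}\label{Twist}
Let $f\in L(Z,Y)$, and let $\zeta=(z,m_i)$ and $\zeta'=(z',m_i')$ be relative cocycles.
\begin{enumerate}[(1)]
\item $q_c(\zeta\zeta'f)-q_c(\zeta f)-q_c(\zeta'f)+q_c(f)=\pr{\omega_cz',\zeta}$.
\item If $\omega_c=0$ then $q_c(\zeta f)-q_c(f)=\pr{\ell_c,\zeta}$ for a class $\ell_c\in H^1(X;M^\vee)$ depending only on $c$. If also $\ell_c=0$ then $c$ is inflated from $X$.
\item The difference $q_c(\zeta f)-q_c(f)$ is zero if $\zeta$ is a coboundary, and is $\sum\lambda_i(m_i)$ if $z=0$.
\item If $\omega_c\neq0$ then the homomorphisms $S_i\to Y$ which lift the marking of $X$ and give $\lambda_i=0$ form exactly one $M$-conjugacy class.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ act on $H$ through $f$, and choose lifts $\tilde z(x)$ and $\tilde m_i$ in $H$. Passing from $f$ to $\zeta f$ multiplies a section of the pulled-back extension by $\tilde z$ and conjugates its markings by $\tilde m_i$. So $(\zeta f)^\ast c-f^\ast c$ is represented by
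\begin{equation}\label{diff}
\big(\tilde z(x)\,{}^x\tilde z(y)\,\tilde z(xy)^{-1},\ \ \tilde z(s)\,({}^s\tilde m_i)^{-1}\,\tilde m_i\big).
\end{equation}
Replacing $f$ by $\zeta'f$ multiplies ${}^x\tilde m$ by $\omega_c(z'(x),xm)$. This changes \eqref{diff} by $\omega_cz'\cup\zeta$, proving (1).

If $\omega_c=0$ then $H$ is an $X$-module. As $I$ is divisible there is an additive section $h\colon M\to H$, and ${}^xh(m)=h(xm)+\ell(x)(xm)$ for a cocycle $\ell$, whose class we call $\ell_c$. If lifts are chosen using $h$ then \eqref{diff} equals $\ell\cup\zeta$. If $\ell_c=0$ we may take $h$ equivariant, and $c$ is inflated from $\widetilde Y/h(M)$. This proves (2).

If $\zeta$ is the coboundary of $m$, the choices $\tilde z(x)=\tilde m^{-1}\,{}^x\tilde m$ and $\tilde m_i=\tilde m$ make \eqref{diff} trivial. If $z=0$ then \eqref{diff} evaluates to $\sum\lambda_i(m_i)$, computed with the marking $fj_i$. Now multiplying a marking by a cocycle $a\in Z^1(S_i;M)$ changes $\lambda_i(m)$ by $-\tr_i(\omega_ca\cup m)$. So $\lambda_i$ depends only on the $M$-conjugacy class of the marking, which gives (3). Duality for $S_i$ gives (4).
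\end{proof}

Define the {\em Gauss sum}
\[\gamma_Z(c)=\sum_{f\in L(Z,Y)}\e(q_c(f)).\]
The kernel of $Z^1(Z,\bdy;M)\to P(Z;M)$ has order $\nu=|M/M^X|\prod|M^{S_i}|$, which does not depend on $Z$. It is generated by the cocycles in Lemma \ref{Twist}(3). So $\gamma_Z(c)=0$ unless $c$ is balanced.

Suppose that $c$ is balanced and $\omega_c\neq0$. If lifts exist then $q_c$ descends to a quadratic function on a torsor under $P(Z;M)$. Its polarisation is $\pr{\omega_cv,w}$, whose radical we call $R$. Expanding $\gamma\bar\gamma$ gives
\begin{equation}\label{modulus}
|\gamma_Z(c)|^2=\nu^2\,|P(Z;M)|\,|R|
\end{equation}
if lifts exist and $q_c$ is $R$-invariant, and $\gamma_Z(c)=0$ otherwise. If $Z$ is non-singular then \eqref{modulus} holds with $R=0$. Indeed $M^\vee$ is simple and not cyclic, so (P1) gives $H^2(Z,\bdy;M)=0$ and lifts exist.

\begin{lem}\label{Test}
For each non-zero alternating form $\omega$ on $M$ there are a cover $T\to X$ with kernel $M$ and a balanced class $c_\omega\in H^2(T,\bdy;I)$ with commutator form $\omega$.
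\end{lem}
We call $c_\omega$ a {\em test class} for $\omega$.
\begin{proof}
Mark $M\rtimes X$ through $X$, and let $t$ be the relative cocycle $(mx\mapsto m,\ 0)$. Lifts of $Z$ to $M\rtimes X$ are just relative cocycles $\zeta=(z,m_i)$. For a form $\beta$, the class $c=\beta t\cup t$ satisfies
\begin{equation}\label{square}
q_c(\zeta)=\pr{\beta z,\zeta},\qquad\omega_c(x,y)=\beta(x,y)-\beta(y,x).
\end{equation}
It is balanced by Lemma \ref{Twist}(3). If $p$ is odd take $\beta=\omega/2$. If $M$ is unitary take $\beta(x,y)=\omega(\lambda x,y)$ with $\lambda+\bar\lambda=1$.

In the remaining case $p=2$. Identify $(M,\omega)$ with the standard symplectic space $\F_2^{2m}$. We use the complex Clifford group \cite{NRS}, a group of matrices over $\Q(\zeta_8)$ of shape $(2^{1+2m}_+\circ C_8).\mathrm{Sp}_{2m}(2)$. Its extraspecial subgroup consists of integer matrices. It is stable under Galois conjugation, being generated by scalars, integer matrices, and copies of $\mathrm{diag}(1,i)$ and of the normalised Hadamard matrix. Adjoin all scalars of $2$-power order, which we identify with $I$, and form the semidirect product with their Galois group $\Z_2^\times$. The result is an extension of $\mathrm{Sp}_{2m}(2)\times\Z_2^\times$ by a central extension of $M$ by $I$ with commutator form $\omega$. Pull it back along the action of $X$ on $M$ and $I$ to get $\widetilde T$, and put $T=\widetilde T/I$. Since $\cd_2S_i=1$ the markings of $X$ lift to $T$. Adjust them by Lemma \ref{Twist}(4) so that the $\lambda_i$ vanish, and then lift them to $\widetilde T$.
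\end{proof}

\begin{lem}\label{Compare}
Let $X'\to X$ be an oriented cover and $Y\to X'$ a cover whose kernel is the $X$-module $M$. Let $c\in H^2(Y,\bdy;I)$ be balanced, with $\omega_c=\omega\neq0$. There is a root of unity $\epsilon$ such that $\gamma_Z(c)=\epsilon\gamma_Z(c_\omega)$ for all $Z$ covering $X'$.
\end{lem}
\begin{proof}
Pulling $T$ back to $X'$ does not change $\gamma_Z(c_\omega)$, so assume that $X'=X$. A central extension of $M$ by the divisible group $I$ is determined by its commutator form, so the groups $H$ for $c$ and $c_\omega$ may be identified. As $\omega$ is non-degenerate, the automorphisms of $H$ which are trivial on $I$ and on $M$ are exactly the inner ones, and they form a copy of $M$. Hence both $Y$ and $T$ map isomorphically onto
\[\{(\alpha,x)\in\Aut(H)\times X\mid\alpha\text{ acts as $x$ on $I$ and on $M$}\}.\]
By Lemma \ref{Twist}(4) their markings are $M$-conjugate. So we may take $Y=T$, with the same action on $H$. The group playing the role of $H$ for $c-c_\omega$ is the Baer difference $(H\times_MH)/I$, and the diagonal gives it an equivariant section. Thus $c-c_\omega$ is inflated from a class $c_0$ on $X$. Take $\epsilon=\e(\tau_X(c_0))$.
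\end{proof}

\begin{prop}\label{Sign}
Let $G$ and $G'$ be non-singular oriented covers of $X$ with $\dim P(G;M)=\dim P(G';M)$. Then $\rho=\gamma_G(c_\omega)/\gamma_{G'}(c_\omega)$ equals $\pm1$, and depends neither on $\omega$ nor on the test class. If $M$ is unitary then $\rho=1$.
\end{prop}
\begin{proof}
We have $|\rho|=1$ by \eqref{modulus}, and the choice of test class for a given $\omega$ is irrelevant by Lemma \ref{Compare}.

Let $p$ be odd and $M$ symplectic. By \eqref{square}, the function $q_{c_\omega}$ is $\frac1p\Tr_{E/\F_p}$ of a non-degenerate quadratic form over $E$ on $P(G;M)$. By the classical evaluation of quadratic Gauss sums, $\rho$ is the quadratic character of the ratio of the discriminants for $G$ and $G'$. A change of $\omega$ multiplies both forms by the same scalar.

In the other cases $E^\times$ permutes the choices of $\omega$ transitively (Section \ref{secForms}), so $\rho$ is independent of $\omega$. As $-c_\omega$ is a test class for $-\omega$, we get $\rho=\bar\rho$, and so $\rho=\pm1$. If $M$ is unitary, the elements of norm one in $E$ act freely on the non-zero vectors of $P(G;M)$ and preserve \eqref{square}. So $\gamma_G(c_\omega)/\nu$ and $\gamma_{G'}(c_\omega)/\nu$ are algebraic integers congruent to $1$ modulo $|E|^{1/2}+1\geq3$. This excludes $\rho=-1$.
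\end{proof}

\begin{prop}\label{Lift}
Let $G$, $G'$ and $M$ be as in Proposition \ref{Sign}, where $M$ is now any simple module, and assume that $\rho=1$ if $M$ is symplectic. Suppose that both covers factor through oriented covers onto some $X'$, and let $Y\to X'$ be an oriented cover with kernel $M$. Then $G$ and $G'$ have the same number of surjective oriented lifts to $Y$.
\end{prop}
\begin{proof}
For $\phi\in H^0(X';M^\vee)$ the class $\phi_\ast e_Y$ inflates to zero on $Y$, so it is killed by $\tau_{X'}$. By (P1) the class $e_Y$ vanishes on $G$ and on $G'$. Hence $|L(G,Y)|=|L(G',Y)|$.

We claim that $\gamma_G(c)=\gamma_{G'}(c)$ for all $c\in H^2(Y,\bdy;I)$. If $c$ is inflated from a class $c_0$ on $X'$ then every term of both sums is $\e(\tau_{X'}(c_0))$. If $\omega_c=0$ and $c$ is not inflated, both sums vanish by Lemma \ref{Twist}(2) and Proposition \ref{NonSing}(1). They also vanish if $c$ is unbalanced. Lemma \ref{Compare} and Proposition \ref{Sign} deal with the remaining classes.

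The function $c\mapsto\gamma_G(c)$ is the sum of the characters $\e\circ\tau_Gf^\ast$ of $H^2(Y,\bdy;I)$. By linear independence of characters, $\e\circ\tau_Y$ occurs equally often for $G$ and for $G'$. So they have the same number of oriented lifts. Since $M$ is simple, the oriented lifts which are not surjective correspond in both cases to the oriented elements of $L(X',Y)$.
\end{proof}

\section{Classification}
\begin{defn}
Let $X$ be an oriented group and $M$ a simple module, with $P(X;M)$ and $P(X;M^\vee)$ finite. Let $\rk_M(X)$ be the rank of the pairing between these spaces, and put
\[h_M(X)=\dim P(X;M),\qquad\mu_M(X)=h_M(X)+h_{M^\vee}(X)-\rk_M(X).\]
For each symplectic $M$ fix a form $\omega\neq 0$ and a test class over $X$, and write $\gamma_M(Z)=\gamma_Z(c_\omega)$ for oriented covers $Z$ of $X$.
\end{defn}
Note that $\mu_M=\mu_{M^\vee}\geq h_M$, and that (P2) says $h_M=h_{M^\vee}=\mu_M$.

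\begin{theorem}\label{MainThm}
Let $X$ be an oriented profinite group such that $P(X;M)$ is finite for every simple module $M$.
\begin{enumerate}[(1)]
\item Two non-singular $p$-covers of $X$ are isomorphic if and only if they have the same $h_M$ for every simple $M$ and the same $\gamma_M$ for every symplectic $M$.
\item A family of integers $(h_M)$ is realised by a non-singular $p$-cover if and only if
\[h_M=h_{M^\vee}\geq\mu_M(X)\]
for every $M$, and $h_M\equiv\mu_M(X)\pmod2$ for every symmetric $M$.
\item Such a family determines each $\gamma_M$ up to sign. If $h_M=\mu_M(X)$ and $\gamma_M(X)\neq0$ then $\gamma_M=\gamma_M(X)$. At all other symplectic modules the signs may be prescribed arbitrarily and independently.
\end{enumerate}
\end{theorem}
\begin{rmk}
The finiteness hypothesis is necessary for a non-singular cover to exist. By Proposition \ref{NonSing}, every non-singular $p$-cover except possibly $X$ itself is a PD$^2$ pair at $p$. Conversely, a PD$^2$ pair at $p$ is a non-singular $p$-cover of its quotient by any normal pro-$p$ subgroup contained in $\ker\chi$. For odd $p$ the sum $\gamma_M(X)$ never vanishes, and the sign records the discriminant of a quadratic form.
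\end{rmk}

Uniqueness follows quickly from the previous section. For existence we will arrange (P2) using split extensions, and afterwards arrange (P1) without disturbing (P2).

\begin{proof}[Proof of Theorem \ref{MainThm}(1)]
Isomorphic covers clearly have the same invariants. Let $G$ and $G'$ have the same invariants. Consider oriented isomorphisms $G/N\to G'/N'$ over $X$, where $N$ and $N'$ are normal subgroups contained in the two kernels. Order these by declaring an isomorphism to be larger than those which it induces. A chain is bounded above by its inverse limit, so there is a maximal element. After conjugating the markings of $G'$ we may regard $G/N=G'/N'$ as a single oriented group $X'$ covered by both $G$ and $G'$.

If $N\neq1$, choose $N_1<N$ normal in $G$ with $N/N_1$ a simple module. It is an $X$-module because the kernel of $G\to X$ is pro-$p$. By Proposition \ref{Lift} there is a surjective oriented lift $G'\to G/N_1$, contrary to maximality. So $N=1$, and likewise $N'=1$.
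\end{proof}

\begin{prop}\label{Necessary}
The conditions in Theorem \ref{MainThm}(2) hold for every non-singular oriented cover $G$ of $X$, whatever its kernel.
\end{prop}
\begin{proof}
Put $U=P(X;M)$ and $V=P(G;M)$, so that $U\leq V$. The equality $h_M(G)=h_{M^\vee}(G)$ follows from (P2). The annihilator of $U$ in $P(G;M^\vee)$ has dimension $h_M(G)-h_M(X)$. It contains the annihilator of $U$ in $P(X;M^\vee)$, which has dimension $h_{M^\vee}(X)-\rk_M(X)$. This gives the inequality.

Let $M$ be symmetric, with non-zero form $\beta$. Then $\pr{\beta v,w}=\frac1p\Tr_{E/\F_p}B(v,w)$ for a non-degenerate skew-symmetric $E$-bilinear form $B$ on $V$. We claim that $B$ is alternating on $U^\perp$. This is clear for odd $p$. For $p=2$, equation \eqref{square} and Lemma \ref{Twist}(2) provide $\ell\in H^1(X;M^\vee)$ with $\pr{\beta z,\zeta}=\pr{\ell,\zeta}$ for all $\zeta=(z,m_i)$. Taking $z=0$ shows that $\ell$ is parabolic, so $\ell\in\beta U$. For $v\in U^\perp$ we get $\Tr(\lambda^2B(v,v))=0$ for all $\lambda\in E$, and the claim follows. Therefore $U^\perp/(U\cap U^\perp)$ has even dimension. That dimension is $h_M(G)-\mu_M(X)$.
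\end{proof}

\begin{prop}\label{Saturate}
Every oriented group $Y$ has a $p$-cover $G$ which satisfies (P1) and has $H^1(G,\bdy;M)=H^1(Y,\bdy;M)$ for all simple $M$. In particular $P(G;M)=P(Y;M)$, with the same pairings.
\end{prop}
\begin{proof}
For each simple $M$ choose an $E$-basis $(e_{M,k})_k$ of the kernel of $D^2$ on $H^2(Y,\bdy;M)$. Let $Y_1$ be the fibre product over $Y$ of all the corresponding covers. For simple coefficients the transgression in \eqref{five} is injective, by linear independence, so relative $H^1$ is unchanged. For coefficients in $I$ its image is spanned by the classes $\phi_\ast e_{M,k}$ with $\phi\in H^0(Y;M^\vee)$, and $\tau$ kills these. As $\Q_p/\Z_p$ is divisible, $\tau$ extends to an orientation of $Y_1$.

Repeat to obtain $Y_2,Y_3,\ldots$ and let $G$ be the inverse limit. A class in the kernel of $D^2$ for $G$ comes from a class in the kernel of $D^2$ for some $Y_k$, and so vanishes on $Y_{k+1}$.
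\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}(2)]
By the last two propositions it is enough to find a $p$-cover satisfying (P2) with the given dimensions.

Let $R_M\leq P(X;M^\vee)$ be the annihilator of $P(X;M)$. Put $A=\prod_MM^{\dim R_M}$ and $X_1=A\rtimes X$, marked through $X$. Each $\alpha\in\Hom_X(A,M)$ gives a relative cocycle $t_\alpha=(ax\mapsto\alpha(a),\ 0)$, and
\[P(X_1;M)=P(X;M)\oplus\Hom_X(A,M).\]
This has dimension $\mu_M(X)$. Let $\alpha\colon A\to M_\alpha$ run through the coordinate projections. The map
\[H^2(X,\bdy;I)\oplus\bigoplus_\alpha H^1(X;M_\alpha^\vee)\to H^2(X_1,\bdy;I),\qquad(c,\ell_\alpha)\mapsto c+\sum\ell_\alpha\cup t_\alpha\]
is injective. Indeed restriction to $X$ recovers $c$, and $(\ell_\alpha)$ is the class of the module extension $I\to H\to A$. So we can extend $\tau$ to an orientation $\tau_1$ of $X_1$ while prescribing each functional $\pr{-,t_\alpha}$ on $H^1(X;M_\alpha^\vee)$. Do this so that, for each $M$, the functionals with $M_\alpha=M$ restrict to a basis of $R_M^\ast$.

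Then $X_1$ satisfies (P2). For suppose that $u+t_\alpha\in P(X_1;M)$ pairs trivially with everything, where now $\alpha\in\Hom_X(A,M)$ is arbitrary. Pairing with $R_M$ gives $\alpha=0$. Hence $u\in R_{M^\vee}$, and pairing with $\Hom_X(A,M^\vee)$ gives $u=0$.

Next we increase the dimensions. Let $B=\prod B_k$ be a product of finite semisimple modules, each simple module occurring finitely often, and choose $x_k,y_k\in B_k$. Mark $X_2=B\rtimes X_1$ through $X_1$ and orient it by
\[\tau_2(c)=\tau_1(c|_{X_1})+\sum_k\omega_c(x_k,y_k).\]
The sum is finite for each $c$. By \eqref{cupform} the decomposition
\[P(X_2;M)=P(X_1;M)\oplus\bigoplus_k\Hom_X(B_k,M)\]
is orthogonal, and the pairing on the $k$th summand is $\alpha(x_k)\alpha'(y_k)-\alpha(y_k)\alpha'(x_k)$. We use two kinds of block.
\begin{enumerate}[(a)]
\item Take $B_k=M^\vee\oplus M$, with $x_k\in M^\vee$, $y_k\in M$ and $x_k(y_k)\neq0$. This adds two to $h_M$ if $M$ is self-dual. Otherwise it adds one to each of $h_M$ and $h_{M^\vee}$.
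\item If $M$ is self-dual but not symmetric, take $B_k=M$, with $\beta(x_k,y_k)\neq\beta(y_k,x_k)$ for some form $\beta$. This adds one to $h_M$.
\end{enumerate}
In each case the new pairing is a sum of non-zero $E$-balanced pairings between lines, so it is perfect. Using blocks (b) where they are available and blocks (a) elsewhere, we reach any family allowed by the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}(3)]
The first sentence is Proposition \ref{Sign}. Let $G$ realise $(h_M)$, let $M$ be symplectic, and put $U=P(X;M)\leq V=P(G;M)$.

Suppose that $h_M=\mu_M(X)$ and $\gamma_M(X)\neq0$. Counting dimensions shows that $U^\perp$ is the radical $R$ of $U$. As $\gamma_M(X)\neq 0$ there is some $f\in L(X,T)$, and $q(v)=q_{c_\omega}(vf)-q_{c_\omega}(f)$ vanishes on $R$. By Lemma \ref{Twist}(1), the sum of $\e(q)$ over a coset $v+R$ in $V$ vanishes unless $v\in R^\perp=U$. So $\gamma_M(G)=\gamma_M(X)$.

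Call the remaining symplectic modules {\em free}. By \eqref{modulus} they satisfy
\begin{equation}\label{smaller}
|\gamma_M(X)|<|\gamma_M(G)|.
\end{equation}
If $p$ is odd then a free module has $h_M>\mu_M(X)$, so the construction above uses a block of type (b) for it. Multiplying the vector $x_k$ of that block by a non-square in $E$ changes the discriminant at $M$ and nothing else. So all signs can be prescribed.

Let $p=2$. Let $K$ be the kernel of $G\to X$, and let $K_0$ be the intersection of the kernels of all $G$-homomorphisms from $K$ to simple modules. Put $Y=G/K_0$ and $A=K/K_0$. Then $A$ is a product of simple modules. Cocycles with values in simple modules factor through $Y$, as do lifts to the test groups. So $Y$ satisfies (P2) and has the same invariants as $G$.

Let $M$ be free and fix $x,y\in M$ with $\omega(x,y)\neq0$. Each $\iota\in\Hom_X(M,A)$ gives a new orientation of $Y$ over $X$, namely
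\[\tau_\iota(c)=\tau_Y(c)+\omega_c(\iota x,\iota y).\]
All forms on $M$ are symmetric, so by \eqref{cupform} none of the pairings in (P2) changes. The Gauss sums at modules other than $M$ do not change either. For $f\in L(Y,T)$ the composite $f\iota$ lies in $E$, and $q_{c_\omega}(f)$ changes by
\[\omega(f\iota x,f\iota y)=\omega((f\iota)^2x,y).\]
This is additive in $\iota$. It vanishes identically if $f$ kills $A$, and otherwise it is non-zero for any $\iota$ with $f\iota=1$. Choose a finite subgroup $J\leq\Hom_X(M,A)$ containing such an $\iota$ for each $f$ which does not kill $A$. Then
\[\frac1{|J|}\sum_{\iota\in J}\gamma_M(Y,\tau_\iota)=\gamma_M(X).\]
Proposition \ref{Saturate} turns $(Y,\tau_\iota)$ into a non-singular $p$-cover with the same cocycles, hence with the same lifts to the test groups and the same invariants. So each term of the average is $\pm\gamma_M(G)$. By \eqref{smaller}, some $\iota_M$ gives the minus sign.

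Given any set of free modules, add all the corresponding terms $\omega_c(\iota_Mx,\iota_My)$ to $\tau_Y$. The sum is finite for each $c$, since $\omega_c$ factors through a finite quotient of $A$. Proposition \ref{Saturate} now gives a cover whose signs differ from those of $G$ at exactly the chosen modules.
\end{proof}

\begin{rmk}
Let $G$ be a pro-$p$ PD$^2$ pair and $X=\im\chi$. The only simple module is $\F_p$, which is not symplectic, and $n=h_{\F_p}(G)$ is Wilkes's invariant. The markings of $X$ are trivial, so its orientation amounts to a functional on $H^2(X;I)$. This group vanishes unless $p=2$ and $-1\in X$. In that case it has order two and is generated by $\kappa\cup\kappa$, where $\kappa\in H^1(X;\F_2)$ records the action on $I[4]$. The Bockstein $v\cup v+\kappa\cup v$ of $I[4]$ dies in $H^2(G,\bdy;I)$. So $\kappa$ is the characteristic vector of $P(G;\F_2)$, and $\pr{\kappa,\kappa}$ is given by the parity of $n$. Thus $n$, $r$ and $\im\chi$ determine $G$, as in \cite{Wil20} and, for $r=0$, in \cite{Lab67}.
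\end{rmk}

The definitions extend to any set $\pi$ of primes. The character now takes values in the units of $\Z_\pi=\prod_{p\in\pi}\Z_p$, the module $I$ is $\bigoplus_{p\in\pi}\Q_p/\Z_p$, and the $S_i$ are PD$^1$ at each $p\in\pi$. Let $\Sigma_1,\Sigma_2,\ldots$ list the finite simple groups, each infinitely often. For an oriented group $G$ put $K_0=\ker\chi$. Let $K_k$ be the smallest normal subgroup of $K_{k-1}$ such that all composition factors of $K_{k-1}/K_k$ are isomorphic to $\Sigma_k$, and put $X_k=G/K_k$.

\begin{theorem}\label{Tower}
We have $G=\varprojlim X_k$. For $p\in\pi$, the group $G$ is non-singular at $p$ if and only if, whenever $\Sigma_k=\Z/p$, the cover $X_k\to X_{k-1}$ is one of those classified in Theorem \ref{MainThm}.
\end{theorem}
\begin{proof}
The group $K_k$ has no quotient $\Sigma_k$. So in a finite quotient of $G$ the images of the $K_k$ stabilise at a group with no simple quotient, and $\bigcap K_k=1$. If $\Sigma_k=\Z/p$ then by \eqref{five} inflation from $X_k$ to $G$, with $p$-primary coefficients, is bijective on relative $H^1$ and injective on relative $H^2$. So non-singularity passes from $G$ to $X_k$. Conversely every simple module, and every class of degree two, is defined over such an $X_k$.
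\end{proof}
When $\Sigma_k\neq\Z/p$, the sequence \eqref{five} shows that the orientation at $p$ always extends from $X_{k-1}$ to $X_k$. So apart from the finiteness of $H^1$, duality at $p$ constrains only the layers described by Theorem \ref{MainThm}.

\section{Pairs on free pro-$\C$ groups}\label{secFree}
Let $\C$ be a non-trivial class of finite groups closed under subgroups, quotients and extensions, and let $\pi$ be the set of primes dividing the orders of its members. Let $F$ be the free pro-$\C$ group of finite rank $n+b\geq1$, where $b\geq0$. As in \cite{Wil20} we consider families $\famS=\{S_0,\ldots,S_b\}$ of procyclic subgroups. From now on `PD$^2$ pair' means a pair $(F,\famS)$ which is PD$^2$ at every $p\in\pi$, and simple modules may have any characteristic in $\pi$. An isomorphism of pairs is a group isomorphism matching up the peripheral subgroups up to conjugacy.

In a PD$^2$ pair each $S_i$ is a copy of $\Z_\pi$ on which $\chi$ is trivial. Once $\tau$ is chosen, $S_i$ has a unique generator such that $\tau\delta_i$ is evaluation at it. So we fix $b+1$ copies of $\Z_\pi$, with evaluation at $1$, as boundary groups. For even $n\geq 0$, the {\em surface pair} given by \eqref{word} is an orientable PD$^2$ pair by Poincar\'e--Lefschetz duality.

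For a simple module $M$ over a marked group $X$ put
\[n_M=(n+b-1)\dim M+\dim M^X+\dim(M^\vee)^X-\sum_{i=0}^b\dim M^{S_i}.\]
This is unchanged on passing to a cover, and $n_M=n_{M^\vee}\geq(n-2)\dim M$.

\begin{lem}\label{Euler}
Let $G$ be oriented and let $M$ be simple, with $H^1(G;M)$ finite and $H^2(G;M)=0$. Then
\[h_M(G)-n_M\geq\dim Z^1(G;M)-(n+b)\dim M,\]
with equality if and only if (P1) holds for $M$. For $G=F$ the right hand side is zero.
\end{lem}
\begin{proof}
Count dimensions in the exact sequence
\[0\to P(G;M)\to H^1(G;M)\to\bigoplus_iH^1(S_i;M)\to H^2(G,\bdy;M)\to0,\]
noting that $D^2$ is onto by \eqref{bdypair}.
\end{proof}

\begin{lem}\label{OddModules}
Suppose that $2\notin\pi$ and that $X$ is a marked pro-$\pi$ group. For each $p\in\pi$ there is exactly one self-dual simple module of characteristic $p$ which is not unitary. It is symmetric, and it has $n_M\in\{n,n-2\}$. In particular no module is symplectic.
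\end{lem}
\begin{proof}
The character of $I[p]$ has odd order, so one of its powers is a square root $\psi$ of it. If $M$ is self-dual and not unitary then $M\otimes\psi^{-1}$ is an absolutely irreducible representation over $E$ isomorphic to its contragredient. In a finite group of odd order only the identity is conjugate to its inverse, so by Brauer's permutation lemma this representation is trivial. Hence $M=\F_p(\psi)$, on which the $S_i$ act trivially.
\end{proof}

\begin{defn}
A {\em structure} on a quotient $X=F/K$ consists of a character, markings and an orientation. It is {\em admissible} if $\mu_M(X)\leq n_M$ for every simple $M$.
\end{defn}
Structures induced from a PD$^2$ pair are admissible, by Proposition \ref{Necessary} and Lemma \ref{Euler}. We prove the converse in two situations. Write $O^p(K)$ for the kernel of the maximal pro-$p$ quotient of $K$.

\begin{prop}\label{Extend}
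Let $n$ be even and let $X=F/K$ carry an admissible structure. Assume either that
\begin{enumerate}[(A)]
\item $2\notin\pi$ and $n\geq2$; or that
\item $X$ is finite, $\chi$ is trivial and $n\geq4$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(1)]
\item For each $p\in\pi$ there is a $p$-cover $G$ of $X$, non-singular at $p$, with $h_M(G)=n_M$ for all $M$ of characteristic $p$. Any such $G$ is isomorphic, as a group over $X$, to $F/O^p(K)$.
\item If $K'$ is open in $K$ and normal in $F$ then the structure lifts to an admissible one on $F/K'$. If $K/K'$ is a $p$-group, the markings and the orientation at $p$ may be induced from any $G$ as in (1).
\item A compatible sequence of admissible structures on quotients with inverse limit $F$ defines a PD$^2$ pair. In particular the structure on $X$ is induced from a PD$^2$ pair on $F$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) To apply Theorem \ref{MainThm}(2) we must check that $n_M\equiv\mu_M(X)\pmod2$ for symmetric $M$. In case (A) the number $n_M$ is even by Lemma \ref{OddModules}. So is $\mu_M(X)$, because the pairing is alternating.

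In case (B) the groups $H_1(X;\Z)$ and $H_2(X;\Z)$ are finite $\pi$-groups. By the long exact sequence, $\tau$ therefore comes from an integral homology class of $BX$ relative to the $b+1$ marking circles. Represent this class by a compact connected oriented surface with $b+1$ boundary circles, and add handles until its fundamental group maps onto $X$. If its genus is $g$, its pro-$\C$ completion is a non-singular oriented cover of $X$ with $h_M=n_M+(2g-n)\dim M$. Proposition \ref{Necessary} gives the congruence.

Both $G$ and $F/O^p(K)$ have $H^2(-;M)=0$ and $|Z^1(-;M)|=|M|^{n+b}$ for simple $M$ of characteristic $p$. For $G$ this follows from Proposition \ref{NonSing}(2) and Lemma \ref{Euler}, and for $F/O^p(K)$ from inflation to $F$. So the two groups have equally many homomorphisms lifting to any extension by $M$ of a common quotient, and hence equally many surjective ones. The maximality argument of Theorem \ref{MainThm}(1) now gives the isomorphism.

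(2) Put $X'=F/K'$ and $N=K/K'$. We may assume that $N$ is a $p$-group or a non-abelian minimal normal subgroup. In the first case $X'$ is a quotient of $G$. Give it the induced markings and orientation at $p$. The inequalities in characteristic $p$ then hold by Proposition \ref{Necessary}. In the second case lift the markings arbitrarily.

It remains to consider the primes $l\in\pi$ with $\Hom(N,\F_l)=0$. By \eqref{five} the orientation at $l$ extends to $X'$. Let $M$ be a simple $X'$-module of characteristic $l$. If $N$ acts trivially then $\mu_M(X')=\mu_M(X)$, again by \eqref{five}. Otherwise $M^N=(M^\vee)^N=0$. If $N$ is a $p$-group, it follows that $M$ and $M^\vee$ have no cohomology, and $\mu_M(X')=0\leq n_M$.

If $N$ is non-abelian then we are in case (B), by the odd order theorem \cite{FT63}. The kernel $C$ of the action on $M$ meets $N$ trivially, so commutes with it. Hence $\Hom_{X'}(C,M)=0$ and $H^1(X';M)=H^1(X'/C;M)$. Aschbacher and Guralnick \cite[Theorem A]{AG84} prove that $|H^1(\Gamma;M)|<|M|$ for every faithful irreducible module $M$ of a finite group $\Gamma$ over a prime field. Applying this to $M$ and $M^\vee$ gives $\mu_M(X')<2\dim M\leq n_M$.

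(3) The limit is a structure on $F$. For each $M$ the finite groups $P(F;M)$ and $P(F;M^\vee)$ are attained at some stage, so this structure is admissible. With Lemma \ref{Euler} we get
\[n_M\leq h_M(F)\leq\mu_M(F)\leq n_M.\]
Equality for all $M$ gives (P1) and (P2). By Proposition \ref{NonSing}(3), applied at each $p\in\pi$, the markings are injective and we have a PD$^2$ pair. Such a sequence starting at $X$ exists by (2).
\end{proof}

Let $(F,\famS)$ be a PD$^2$ pair, and put $A=\im\chi\leq\Z_\pi^\times$. The induced markings of $A$ are trivial, so
\[H^2(A,\bdy;I)=H^2(A;I)\oplus\bigoplus_iH^1(S_i;I),\]
and the orientation of $A$ amounts to an element $\theta\in H^2(A;I)^\ast$. Up to multiplication by $\Z_\pi^\times$ this is an invariant of the pair. Put $d_p=\dim H^1(A;\F_p)$. If $A$ acts trivially on $I[p]$, let $\rk_p\theta$ be the rank of the pairing $\theta(u\cup v)$ on $H^1(A;\F_p)$.

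\begin{theorem}\label{OddThm}
Let $\pi$ be a non-empty set of odd primes.
\begin{enumerate}[(1)]
\item Two PD$^2$ pairs on free pro-$\pi$ groups of finite rank are isomorphic if and only if they have the same $n$, $b$ and $A$, and the same $\theta$ up to a unit.
\item Let $b\geq0$ and $n+b\geq1$, let $A\leq\Z_\pi^\times$ be a finitely generated pro-$\pi$ subgroup and let $\theta\in H^2(A;I)^\ast$. These invariants are realised if and only if $n$ is even and, for every $p\in\pi$,
\[n\geq\begin{cases}2d_p-\rk_p\theta&\text{if $A$ acts trivially on $I[p]$,}\\ d_p+1&\text{otherwise.}\end{cases}\]
\item Fix a generator $s_0$ of $S_0$. Then $(F,\famS)$ is an orientable PD$^2$ pair if and only if $n$ is even and $F$ has a basis $x_1,\ldots,x_n,s_1,\ldots,s_b$ satisfying \eqref{word}, with $s_i$ generating a conjugate of $S_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) After rescaling an orientation, two pairs with the same invariants are oriented covers of the same oriented group $A$. Take a maximal common quotient $X'$ as in the proof of Theorem \ref{MainThm}(1). Suppose that it is a proper quotient of one of the groups. By the odd order theorem that group has a quotient $Y$ which covers $X'$ with kernel a simple module $M$, say of characteristic $p$. Both pairs have $h_M=n_M$, and $M$ is not symplectic. By Proposition \ref{Lift}, with $X=X'$, the other group has a surjective lift to $Y$ which is oriented at $p$. It is also oriented at the other primes, since there inflation from $X'$ to $Y$ is an isomorphism. This contradicts maximality.

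(2) For the module of Lemma \ref{OddModules} the space $P(F;M)$ has a non-degenerate alternating form, so $n$ is even. A non-trivial simple module of the abelian group $A$ has no cohomology. So $\mu_M(A)=0$ unless $M$ or $M^\vee$ is trivial, and the displayed inequalities say that $\mu_M(A)\leq n_M$ for $M=\F_p$. They are therefore necessary. Conversely they give $d_p\leq n$ for all $p$, so $A$ is a quotient of $F$. If $n\geq2$ the structure on $A$ is admissible, and Proposition \ref{Extend} applies. If $n=0$ then $A$ is trivial and the surface pair will do.

(3) An orientable pair has $n\geq0$ even, and has the same invariants as a surface pair. Scale the two orientations so that the distinguished generators of the zeroth peripheral groups are $s_0$ and the word in \eqref{word}. The isomorphism constructed in (1) matches these up to conjugacy, and we finish by composing with an inner automorphism.
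\end{proof}

\begin{rmk}
For a single odd prime $\theta$ is always zero, but in general it is needed. Let $\pi=\{3,7,13\}$ and $A=\Z/3\times\Z/3\leq\Z_7^\times\times\Z_{13}^\times$. Then $H^2(A;I)=\Z/3$. For each $b$ there is one pair with this $A$ when $n=2$, and there are two for each even $n\geq4$.
\end{rmk}

\section{Exotic surface words}\label{secExotic}
We keep the notation of the previous section. Once $\pi$ contains both $2$ and an odd prime, the group $F$ has infinitely many symplectic modules of odd characteristic. We will use the freedom to choose their signs.

\begin{theorem}\label{Exotic}
Suppose that $\pi$ contains $2$ and an odd prime. Let $n\geq4$ be even and let $b\geq0$. The free pro-$\C$ group of rank $n+b$ carries exactly $2^{\aleph_0}$ isomorphism classes of orientable PD$^2$ pairs with $b+1$ peripheral subgroups.
\end{theorem}
\begin{proof}
The upper bound is clear. All structures in this proof have trivial character. We claim that every admissible structure on a finite quotient $X=F/K$ lifts to admissible structures $X^+$ and $X^-$ on a larger finite quotient, such that no PD$^2$ pair inducing $X^+$ is isomorphic to one inducing $X^-$.

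Let $p\in\pi$ be odd and let $Q$ be a generalised quaternion $2$-group with $|Q|>|X|$. Let $\mathcal M$ be the set of isomorphism classes of simple $\F_p[F]$-modules on which $F$ acts with image isomorphic to $Q$. This set is finite, non-empty and invariant under $\Aut(F)$. Each $M\in\mathcal M$ is isomorphic to $E^2$, with $Q$ acting through $\mathrm{SL}_2(E)$, so $M$ is symplectic. Non-trivial elements of $Q$ fix no non-zero vector, so $n_M$ is even. For a PD$^2$ pair on $F$, the quadratic form on $P(F;M)$ from Proposition \ref{Sign} is defined up to a scalar. As its dimension is even, its discriminant is well defined modulo squares. The number of $M\in\mathcal M$ with square discriminant is thus an isomorphism invariant of the pair.

Let $K'$ be the subgroup of $K$ acting trivially on all members of $\mathcal M$. Use Proposition \ref{Extend}(2) to lift the structure to $X'=F/K'$. The normal $2$-subgroup $K/K'$ acts non-trivially on each $M\in\mathcal M$, because $|Q|>|X|$. Therefore $H^1(X';M)=0$, and $\mu_M(X')=0<n_M$. By Proposition \ref{Extend}(1) and Theorem \ref{MainThm}(3) there are non-singular $p$-covers $G^+$ and $G^-$ of $X'$ with $h_M=n_M$ for all $M$, whose discriminants on $\mathcal M$ are respectively all squares and all non-squares.

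By Proposition \ref{Extend}(2) these induce admissible structures $X^\pm$ on the finite group $F/K'^p[K',K']$. For $M\in\mathcal M$, every cocycle of $F$ or of $G^\pm$ with values in $M$ factors through this group. So any PD$^2$ pair inducing $X^\pm$ has the same discriminants on $\mathcal M$ as $G^\pm$. This proves the claim.

Start from the trivial quotient, which is admissible, and apply the claim repeatedly to build a binary tree of finite admissible structures. Fix a descending base $(U_k)$ of open normal subgroups of $F$. By Proposition \ref{Extend}(2) we may arrange that the kernels at depth $k$ lie in $U_k$. Each branch then defines a PD$^2$ pair by Proposition \ref{Extend}(3), and different branches give non-isomorphic pairs.
\end{proof}

\begin{rmk}
In a free profinite group of even rank $n\geq4$ there is a second source of examples. Let $K$ be the intersection of the kernels of all epimorphisms $F\to A_5$. All chief factors of $F/K$ are non-abelian, so the proof of Proposition \ref{Extend}(2) gives an admissible structure on $F/K$ with trivial marking. Hence there is an element $w$, killed by every epimorphism onto $A_5$, for which $(F,\{\overline{\pr{w}}\})$ is an orientable PD$^2$ pair at every prime. The word $[x_1,x_2]\cdots[x_{n-1},x_n]$ is not killed by every such epimorphism.
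\end{rmk}

If $2\notin\pi$ then $\C$ is the class of all finite $\pi$-groups, by the odd order theorem. So Theorems \ref{OddThm} and \ref{Exotic}, together with the pro-$2$ case of \cite{Wil20}, cover every class $\C$.

\begin{cor}
All orientable PD$^2$ pairs on free pro-$\C$ groups of finite rank are surface pairs if and only if $\C$ consists of $2$-groups or consists of groups of odd order.
\end{cor}

\end{document}
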